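\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
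\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A toric model for log canonical places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a log canonical singularity and finitely many of its log canonical places, we construct a crepant model with a single formally toric point at which all these places are toric valuations. There is no assumption on the complexity or on the dual complex. As a consequence, the divisors over a klt singularity whose log discrepancy is smaller than a dimensional constant are the primitive lattice points of one convex set. We obtain a similar description for log Calabi--Yau pairs and for essential skeleta. We also prove a sharp inequality of Blaschke--Santal\'o type between the normalized volume of a klt singularity and the volume of the dual complex of any of its complements.
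\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\cc$, and all boundaries have rational coefficients.

The log canonical places of a toric singularity are the primitive lattice points of a convex cone. This is why questions about toric log discrepancies become questions about convex bodies. For a general log canonical (lc) singularity, the lc places are the primitive lattice points of a complex of cones, the cone over the dual complex. This complex can have many maximal cells and a complicated topology, and convex geometry seems to apply to only one cell at a time.

Moraga and Svaldi \cite{MS} proved Shokurov's conjecture that an lc singularity of complexity zero is formally toric. They also describe the wider expectation behind that result: an arbitrary singularity should have a \emph{toroidalization}, a partial resolution on which its invariants can be read from toric data. Our main theorem gives such a model for the lc places of every lc singularity, and shows that one toric point is enough.

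\begin{introthm}\label{thm:model}
Let $(X,B)$ be an lc pair and let $x\in X$ be a closed point. Let $E_1,\dots,E_r$ be lc places of $(X,B)$ whose centers contain $x$. After shrinking $X$ around $x$, there are a projective birational morphism $\pi\colon Y\to X$, extracting only lc places, and a subvariety $W\subset Y$ with $x\in\pi(W)$, with the following properties. Write $K_Y+B_Y=\pi^*(K_X+B)$ and let $y\in W$ be a general closed point. Then:
\begin{enumerate}
\item the pair $(Y,B_Y)$ is formally toric at $y$;
\item the center of every $E_i$ on $Y$ contains $y$, and $E_i$ is a toric valuation at $y$; and,
\item if $X$ is of klt type, every $\pi$-exceptional divisor is one of the $E_i$.
\end{enumerate}
\end{introthm}

If some $E_i$ is centered at $x$, then $y$ lies over $x$. The simplest example is a surface cusp whose exceptional cycle is $E_1+\dots+E_r$, with $r\geq 3$. Contracting the chain $E_2,\dots,E_{r-1}$ gives a cyclic quotient point at which every $E_i$ is toric. The theorem says that any dual complex can be cut open in a comparable way, so that what remains is convex.

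Together with the boundedness of complements, this shows that the very singular part of a klt singularity is toric. We write $A_{X,\Delta}$ for the log discrepancy.

\begin{introthm}\label{thm:thin}
For every $d$ there is $\delta=\delta(d)>0$ with the following property. Let $(X,\Delta)$ be a klt pair of dimension $d$ and let $x\in X$ be a closed point. Let $\mathcal T$ be the set of prime divisors $E$ over $X$ whose center contains $x$ and which satisfy $A_{X,\Delta}(E)<\delta$. Then there is a crepant model $(Y,\Delta_Y)$ over a neighborhood of $x$, extracting only elements of $\mathcal T$, and a point $y\in Y$ such that:
\begin{enumerate}
\item $Y$ is formally toric at $y$, with cone $\sigma$, and $A_{X,\Delta}$ is convex on $\sigma$; and,
\item $\mathcal T$ is the set of primitive lattice points of $\{n\in\sigma \mid A_{X,\Delta}(n)<\delta\}$.
\end{enumerate}
If the coefficients of $\Delta$ lie in a fixed finite set, and $\delta$ is allowed to depend on this set, then we can arrange that $\Delta_Y$ is torus invariant at $y$. In that case $A_{X,\Delta}$ is linear on $\sigma$.
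\end{introthm}

Thus the log discrepancies smaller than $\delta$ of a $d$-dimensional klt variety at a point, listed with multiplicity, are those of a toric pair of dimension at most $d$.

Theorem~\ref{thm:model} also allows us to apply global inequalities of convex geometry to a whole dual complex. Let $\nvol$ denote the normalized volume, and let $\omega_j$ be the volume of the unit ball in $\rr^j$, with $\omega_0=1$.

\begin{introthm}\label{thm:santalo}
Let $(X,\Delta)$ be a klt pair of dimension $d$ and let $x\in X$ be a closed point.
\begin{enumerate}
\item Let $B\geq\Delta$ be such that $(X,B)$ is lc but not klt at $x$, and let $(X',B')$ be a dlt modification of $(X,B)$. Let $k$ be the largest codimension of an lc center of $(X',B')$ meeting the fiber over $x$. Then
\[
\nvol(x,X,\Delta)\cdot\sum_{F}\ \prod_{E\supset F}\frac1{A_{X,\Delta}(E)}
\ \leq\ \frac{d^d}{k^k}\big((k-1)!\,\omega_{k-1}\big)^2 .
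\]
Here $F$ runs over the lc centers of codimension $k$ meeting that fiber, and $E$ runs over the components of $\lfloor B'\rfloor$. The constant is optimal for all $1\leq k\leq d$.
\item There is a constant $C_d$ such that, for $0<\tau<\delta(d)$, the number of prime divisors $E$ over $X$ with center containing $x$ and $A_{X,\Delta}(E)\leq\tau$ is at most
\[
d+\frac{C_d\,\tau^2}{\nvol(x,X,\Delta)}.
\]
\end{enumerate}
\end{introthm}

The closest earlier results known to me are the following.
\begin{enumerate}
\item Koll\'ar \cite[Theorem 18.22]{Kol92}, Brown, M\textsuperscript{c}Kernan, Svaldi and Zong \cite{BMSZ}, and Moraga and Svaldi \cite{MS} show that pairs of complexity zero are toric. For such a germ one can take $Y=X$ in Theorem~\ref{thm:model}. We use the principle behind their proofs: many Cartier boundary components through one point force smoothness.
\item Moraga constructed toroidalizations for the action of local fundamental groups \cite{Mor21}, and related small minimal log discrepancies of regularity one to toric surfaces \cite{Mor23}. In the latter case the dual complex has dimension at most one.
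\item The Rees algebra of several lc places, and its log canonicity, appear in work of Xu \cite{Xu21} and of Xu and Zhuang \cite{XZ25}. Blum and Liu \cite{BL26} used it to construct valuatively independent bases. I take this construction from them. The new step is to localize at one component of the central fiber and to read off the structure of the set of valuations.
\item Blum, Liu and Qi \cite{BLQ} join two valuations by a segment of filtrations. The segments produced here consist of valuations, and they respect the integral structure.
\item Moraga and S\"u\ss\ \cite{MSu} applied the Blaschke--Santal\'o inequality to normalized volumes of toric singularities. For arbitrary singularities, upper bounds for $\nvol$ in terms of a single log discrepancy are given in \cite{LLX} and \cite{Han26}.
\end{enumerate}

The construction works for log Calabi--Yau pairs over any base, and it can be carried out for all lc places at once.

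\begin{introthm}\label{thm:cone}
Let $f\colon X\to Z$ be a contraction and let $z\in Z$ be a closed point. Let $(X,B)$ be an lc pair and $(X,\Delta)$ a klt pair, with
\[
K_X+B\sim_{\qq,Z}0\sim_{\qq,Z}K_X+\Delta .
\]
Let $\LL$ be the set of valuations $j\ord_E$, where $j\in\zz_{\geq 0}$ and $E$ is an lc place of $(X,B)$ whose center meets $f^{-1}(z)$, together with the trivial valuation. Then there are a lattice $N$, a convex cone $\sigma$ spanning $N_\rr$, and a bijection
\[
\sigma\cap N\longrightarrow\LL,\qquad n\longmapsto v_n,
\]
such that:
\begin{enumerate}
\item $v_{jn}=jv_n$ for all $j\in\zz_{\geq0}$;
\item $v_{n+n'}(\varphi)\geq v_n(\varphi)+v_{n'}(\varphi)$ for every $\varphi\in\cc(X)^*$ whose poles lie in $\Supp B$; and,
\item the rank of $N$ is one more than the dimension of the dual complex of $(X,B)$ over $z$.
\end{enumerate}
\end{introthm}

The cone $\sigma$ is not canonical, and it need not be closed or strictly convex. For a degeneration of Calabi--Yau varieties, the theorem identifies the rational points of the essential skeleton with those of a bounded convex set; see Corollary~\ref{cor:skeleton}.

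We end by saying what is not proved. The main long-term purpose of toroidalization is the ascending chain condition for minimal log discrepancies. Lower semicontinuity and boundedness of these invariants \cite{Lan26}, and boundedness of klt complements \cite{OAI26}, have been announced recently. We do not use these results. Theorem~\ref{thm:thin} makes every sufficiently small minimal log discrepancy toric, but it does not give the ascending chain condition, even near zero. The toric argument needs control of the log discrepancies along the rays of $\sigma$, and our construction does not provide it.

\section{Strategy of proof}

In Section~\ref{sec:rees}, we consider the $\zz^r$-graded Rees algebra $R$ of $E_1,\dots,E_r$ over a suitable affine open set $U\subset X$. Its spectrum maps to $\af^r$ by functions $t_1,\dots,t_r$. The divisors $\{t_i=0\}$ are Cartier and have coefficient one in a crepant lc boundary. The set $U$ has to be chosen so that $R$ is finitely generated and these divisors have a common point. We find it using Izumi's inequality. Log canonicity then forces the $t_i$ to be part of a system of coordinates along a component $V$ of their common zero locus.

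In Section~\ref{sec:charts}, we restrict the monomial valuations in the $t_i$ to $\cc(X)$. Let $M\subset\zz^r$ be the lattice of weights that occur on $V$. The restricted valuation depends only on the linear form that its weight vector induces on $M$. This produces a cone in the dual lattice whose lattice points are distinct lc places. Taking the torus quotient proves Theorem~\ref{thm:model}.

In Section~\ref{sec:main}, we let the finite set of places grow and pass to a limit, which gives Theorem~\ref{thm:cone}. Theorem~\ref{thm:thin} follows because all divisors of small log discrepancy are lc places of one complement. For Theorem~\ref{thm:santalo}, we test the normalized volume on toric valuations at $y$.

\section{Preliminaries}

We use the standard terminology of \cite{Kol13}. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\OO_X=\OO_Z$. We say that $X$ is of \emph{klt type} if $(X,\Delta)$ is klt for some $\Delta$. A positive multiple of $\ord_E$ is called a divisorial valuation, and log discrepancies are extended homogeneously.

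\subsection{Log canonical places}

\begin{notation}\label{not:setup}
We fix a contraction $f\colon X\to Z$, a closed point $z\in Z$, and an lc pair $(X,B)$ of dimension $d$ with $K_X+B\sim_{\qq,Z}0$. We shrink $Z$ around $z$ whenever needed. In particular, $Z$ is affine and $K_X+B\sim_\qq0$. The set $\LL$ is defined as in Theorem~\ref{thm:cone}. The \emph{local case} is the case where $f$ is the identity, and then we write $x=z$.
\end{notation}

Suppose that $(X,\Delta)$ is klt and $K_X+\Delta\sim_\qq0$. Write $m_0(\Delta-B)=\ddiv(\varphi_0)$ with $m_0>0$. The poles of $\varphi_0$ lie in $\Supp B$, and
\begin{equation}\label{eq:phi0}
A_{X,\Delta}(v)=A_{X,B}(v)-\frac1{m_0}v(\varphi_0)
\end{equation}
for every quasi-monomial valuation $v$ with a center on $X$. We set
\[
\LL_T:=\{v\in\LL\mid A_{X,\Delta}(v)\leq T\}.
\]

\begin{lemma}\label{lem:count}
The set $\LL_T$ is finite, and $|\LL_T|/T^k$ converges to a positive number $c$ as $T\to\infty$, where $k-1$ is the dimension of the dual complex of $(X,B)$ over $z$. In the situation of Theorem~\ref{thm:santalo}(1), the sum appearing there equals $k!\,c$.
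\end{lemma}

\begin{proof}
Take a log resolution of $(X,B+\Delta)$, and consider the strata of the coefficient one part of the crepant pull-back of $B$. The nontrivial elements of $\LL$ are the monomial valuations with positive integer weights at the generic points of those strata that meet the fiber over $z$. On each stratum, $A_{X,\Delta}$ is a linear form in the weights with positive coefficients. A stratum of codimension $j$ contained in $E_1,\dots,E_j$ therefore contributes
\[
\frac{T^j}{j!\prod_i A_{X,\Delta}(E_i)}+O(T^{j-1})
\]
elements. If $\Delta\leq B$, the same description holds on a dlt modification of $(X,B)$.
\end{proof}

We will compare $(X,B)$ with the lc pair
\begin{equation}\label{eq:product}
\Big(X\times\af^r,\ B\times\af^r+\sum_{i=1}^r\{t_i=0\}\Big).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\tilde v$ be a $\mathbb G_m^r$-invariant divisorial valuation with a center on $X\times\af^r$, and let $v$ be its restriction to $\cc(X)$. Then $v$ is trivial or divisorial, and the log discrepancy of $\tilde v$ with respect to \eqref{eq:product} is $A_{X,B}(v)$.
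\end{lemma}

\begin{proof}
The first statement is \cite[Lemma 4.1]{BHJ}. By invariance,
\[
\tilde v\Big(\sum_b\varphi_bt^b\Big)=\min_b\big(v(\varphi_b)+\tilde v(t^b)\big),\qquad \varphi_b\in\cc(X).
\]
Write $v=\lambda\ord_E$, with $E$ a divisor on a smooth model $X'$ of $X$. Then $\tilde v$ is monomial with respect to $E\times\af^r$ and the divisors $\{t_i=0\}$ on $X'\times\af^r$. The latter have coefficient one, so the log discrepancy is $\lambda A_{X,B}(E)$. If $v$ is trivial, the same computation applies with $\lambda=0$.
\end{proof}

\subsection{Toric formality}

Let $N$ be a lattice with dual lattice $M$. For a rational polyhedral cone $\sigma\subset N_\rr$ which is strictly convex and of maximal dimension, put $U_\sigma=\Spec\cc[\sigma^\vee\cap M]$.

\begin{definition}
A pair $(Y,B_Y)$ is \emph{formally toric} at a closed point $y$, with cone $\sigma$, if its completion at $y$ is isomorphic to the completion of $(U_\sigma\times\af^e,\ \partial U_\sigma\times\af^e)$ at the origin. Here $\partial U_\sigma$ is the reduced toric boundary. The \emph{toric valuations} at $y$ are the valuations defined by the points of $\sigma$.
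\end{definition}

The lc places of such a pair whose centers contain $y$ are the toric valuations given by the primitive vectors of $\sigma\cap N$.

\subsection{Cartier boundary components}

The next lemma is a variant of \cite[Theorem 18.22]{Kol92}.

\begin{lemma}\label{lem:regular}
Let $(\XX,\BB+D_1+\dots+D_r)$ be an lc pair, where $\BB\geq0$ and $D_i=\ddiv(t_i)$ for regular functions $t_i$. Let $\eta\in\bigcap_i D_i$ be a point, not necessarily closed, of codimension $c\leq r$ in $\XX$. Then $c=r$, the $t_i$ form a regular system of parameters of $\OO_{\XX,\eta}$, and $\eta\notin\Supp\BB$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The divisor $D_1$ is reduced and has no component in common with the rest of the boundary. Let $\nu\colon D\to D_1$ be its normalization. By adjunction, the pair
\[
\Big(D,\ \Diff_D(\BB)+\sum_{i\geq2}\nu^*D_i\Big)
\]
is lc, and $\Diff_D(\BB)\geq0$. The points of $D$ over $\eta$ have codimension $c-1$. By induction, $c=r$, and at each of these points $t_2,\dots,t_r$ are regular parameters and $\Diff_D(\BB)$ vanishes.

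By inversion of adjunction, $(\XX,D_1+\BB)$ is plt near $\eta$, so $D_1$ is normal at $\eta$; see \cite[Theorems 4.9 and 4.16]{Kol13}. Hence $\OO_{\XX,\eta}/(t_1)$ is regular with parameters $t_2,\dots,t_r$, and $\OO_{\XX,\eta}$ is regular with parameters $t_1,\dots,t_r$. Finally, $\Diff_D(\BB)=\BB|_{D_1}$ at $\eta$, so $\eta\notin\Supp\BB$.
\end{proof}

\subsection{Results from the literature}\label{subsec:lit}

We use the following facts.
\begin{enumerate}
\item[(a)] \emph{Izumi's inequality} \cite{HS01}. Let $S$ be the local ring of a normal variety at a closed point, and let $v$ be a divisorial valuation centered at its maximal ideal. For every divisorial valuation $w$ which is non-negative on $S$, there is $C$ such that $w\leq Cv$ on $S$. This is usually stated for $w$ centered at the maximal ideal. One reduces to that case by blowing up, on a resolution, a point of the divisor of $w$ lying over the closed point.
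\item[(b)] \emph{Complements} \cite[Theorems 1.7 and 1.8]{Bir19}. Fix $d$ and a finite set $\Gamma\subset[0,1]\cap\qq$. There is an integer $\ell>0$ with the following property. Let $(X,\Delta)$ be an lc pair of dimension $d$ with coefficients in $\Gamma\cup\{1-1/j\mid j\geq1\}$. Assume that $X$ is of Fano type over $Z$ and that $-(K_X+\Delta)$ is nef over $Z$. Then, over a neighborhood of any $z\in Z$, there is an lc pair $(X,B)$ with $B\geq\Delta$ and $\ell(K_X+B)\sim0$.
\item[(c)] \emph{Normalized volume.} For a klt pair of dimension $d$, the number $\nvol(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(v)^d\vol(v)$ over the valuations $v$ centered at $x$. Here $\vol(v)$ is the limit of $d!\,\lambda^{-d}\dim_\cc\OO_{X,x}/\{v\geq\lambda\}$ as $\lambda\to\infty$. The normalized volume is a lower semicontinuous function of the closed point $x$ in the Zariski topology \cite{BL21}. For a toric singularity it is computed by a toric valuation \cite{Blu18}.
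\item[(d)] \emph{The Blaschke--Santal\'o inequality} \cite{Sch14}. Let $P\subset\rr^j$ be a convex body with centroid $w$, and let
\[
P^w:=\{u\mid\langle u,n-w\rangle\geq-1\text{ for all }n\in P\}.
\]
Then $\Vol(P)\Vol(P^w)\leq\omega_j^2$. The minimum of $\Vol(P)\Vol(P^{w'})$ over the interior points $w'$ of $P$ depends continuously on $P$, and it equals $\omega_j^2$ for a ball.
\end{enumerate}
Volumes in $N_\rr$ and $M_\rr$ are always normalized so that the lattice has covolume one.

\section{The Rees algebra of log canonical places}\label{sec:rees}

We adopt Notation~\ref{not:setup}. Let $E_1,\dots,E_r$ be distinct lc places of $(X,B)$ whose centers meet $f^{-1}(z)$, with $r\geq1$. Throughout this section and the next, we assume one of the following:
\begin{itemize}
\item[(I)] $X$ is of Fano type over $Z$; or,
\item[(II)] the $E_i$ are all the components of $\lfloor B'\rfloor$ for a $\qq$-factorial dlt modification $(X',B')$ of $(X,B)$.
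\end{itemize}
Any finite set of lc places can be enlarged to satisfy (II), by \cite[Corollary 1.38]{Kol13} and after shrinking $Z$.

Fix an ample Cartier divisor $L$ on $X$ with a nonzero section $g$ vanishing on the centers of all the $E_i$. In the local case we take $L=0$. For $m\geq0$ and $a\in\zz^r$, put
\[
I_{m,a}:=\{s\in H^0(X,mL)\mid\ord_{E_i}(s)\geq a_i\text{ for all }i\},
\qquad
\mathcal S:=\bigoplus_{m,a}I_{m,a}.
\]

\subsection{Finite generation}

The ring $\mathcal S$ need not be finitely generated, but the following statement will be enough.

\begin{lemma}\label{lem:fg}
Let $\mathcal C\subset\rr^{1+r}$ be a rational polyhedral cone whose nonzero elements have positive coordinates. Then the subring $\mathcal S_{\mathcal C}:=\bigoplus_{(m,a)\in\mathcal C}I_{m,a}$ is finitely generated.
\end{lemma}

\begin{proof}
In case (I), choose a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $Z$. For $0<\epsilon\ll1$, the pair $(X,(1-\epsilon)B+\epsilon\Delta)$ has the same two properties, and every $E_i$ has log discrepancy less than one with respect to it. By \cite[Corollary 1.4.3]{BCHM}, there is a $\qq$-factorial model $X'\to X$ extracting exactly the exceptional $E_i$. It is of Fano type over $Z$.

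In both cases, let $L'$ be the pull-back of $L$ to $X'$. For $(m,a)\in\mathcal C$ we have
\[
I_{m,a}=H^0\Big(X',mL'-\sum_i a_iE_i\Big).
\]
In case (I) the lemma now follows from \cite[Corollary 1.3.2]{BCHM}.

In case (II), let $(1,a^{(j)})$ be rational generators of $\mathcal C$. For $0<\epsilon\ll1$, the pairs $(X',B'-\epsilon\sum_ia_i^{(j)}E_i)$ are klt, because all $a_i^{(j)}$ are positive. The divisor $L'$ is semiample and big over $Z$. Hence there is an effective $H\sim_\qq\epsilon L'$, containing an effective ample $\qq$-divisor, such that the boundaries
\[
\Theta_j:=B'-\epsilon\sum_ia_i^{(j)}E_i+H
\]
are all klt. We have $K_{X'}+\Theta_j\sim_\qq\epsilon(L'-\sum_ia_i^{(j)}E_i)$. By \cite[Corollary 1.1.9]{BCHM}, the multigraded section ring of these divisors is finitely generated. So is $\mathcal S_{\mathcal C}$, since finite generation of such rings can be checked on a finite index Veronese subring.
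\end{proof}

\subsection{Localization}

For an affine open set $U\subset X$, define
\[
R(U):=\bigoplus_{a\in\zz^r}R_a\chi^a,\qquad
R_a:=\{\varphi\in\OO(U)\mid\ord_{E_i}(\varphi)\geq a_i\text{ for all }i\}.
\]
Let $e_1,\dots,e_r$ be the standard basis of $\zz^r$, and set $t_i:=\chi^{-e_i}\in R(U)$.

\begin{proposition}\label{prop:rees}
There is a section $\theta$ of a positive multiple of $L$, with $p_i:=\ord_{E_i}(\theta)>0$ for all $i$, such that $U:=\{\theta\neq0\}$ and $R:=R(U)$ have the following properties.
\begin{enumerate}
\item $U$ is disjoint from $\Supp B$, and $R$ is a finitely generated normal domain.
\item Let $\XX:=\Spec R$. Each $D_i:=\ddiv(t_i)$ is a prime divisor, and $\ord_{D_i}$ restricts to $\ord_{E_i}$ on $\cc(X)$. The pair $(\XX,\sum_i D_i)$ is crepant birational to \eqref{eq:product}.
\item The ideal $\pp:=(t_1,\dots,t_r)$ is prime of height $r$. The closure of the image of $V:=\Spec R/\pp$ in $Z$ contains $z$.
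\item The degrees in which $R/\pp$ is nonzero form a subgroup $M\subset\zz^r$. There is a homomorphism $M\to\OO(U)^*$, $b\mapsto u^b$, such that every $u^b\chi^b$ is a unit of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We divide the argument into four steps.

\medskip\noindent
\emph{Step 1.} We find a section $\theta$ which is not nilpotent modulo the $t_i$ and $\mm_z$.

\smallskip\noindent
View $t_i$ as the element $1\in I_{0,-e_i}$, and let $G:=\mathcal S/(t_1,\dots,t_r,\mm_z)$. Its graded pieces are
\[
G_{m,a}=I_{m,a}\Big/\Big(\sum_iI_{m,a+e_i}+\mm_zI_{m,a}\Big).
\]

\noindent
\emph{Claim.} There is an integer $c\geq 1$ such that, for every $m\geq1$, we have $G_{m,a}\neq0$ for some $a\in[m,cm]^r$.

\begin{proof}[Proof of the Claim]
Let $S:=\bigoplus_{m\geq0}H^0(X,mL)$, a finitely generated normal domain, and let $\mathfrak n:=\mm_z\oplus S_{>0}$. The rule $\sum_m s_m\mapsto\min_m\ord_{E_i}(s_m)$ defines a divisorial valuation of $S$. It is non-negative on $S_{\mathfrak n}$, because the center of $E_i$ meets $f^{-1}(z)$. Fix a divisorial valuation $v$ centered at $\mathfrak n$. By Izumi's inequality, there is $C$ such that $\ord_{E_i}(s)\leq Cv(s)$ for every $i$ and every homogeneous $s\in S$. Choose an integer $c\geq\max\{1,Cv(g)\}$.

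Suppose that $G_{m,a}=0$ for all $a\in[m,cm]^r$. By Nakayama's lemma, after localizing at $z$, we get $I_{m,a}=\sum_iI_{m,a+e_i}$ for all such $a$. Applying this finitely many times, we write $g^m\in I_{m,(m,\dots,m)}$ as an $\OO_{Z,z}$-linear combination of sections, each of which vanishes to order greater than $cm$ along some $E_i$. Thus $mv(g)>cm/C$, contradicting the choice of $c$.
\end{proof}

Let $\mathcal C$ be the cone over $\{1\}\times[1,c]^r$. By Lemma~\ref{lem:fg}, the part of $G$ with degrees in $\mathcal C$ is a finitely generated $\cc$-algebra. By the Claim it has infinite dimension. Hence one of its homogeneous generators of nonzero degree is not nilpotent. Let $\theta\in I_{m,p}$ represent it. Since $\theta\notin I_{m,p+e_i}$, we have $\ord_{E_i}(\theta)=p_i>0$.

\medskip\noindent
\emph{Step 2.} We show that $R=R(U)$, for $U=\{\theta\neq0\}$, is finitely generated and normal, and that the $D_i$ are prime and meet over $z$.

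\smallskip\noindent
The ring $R$ is the part of $\mathcal S[\theta^{-1}]$ whose first degree is zero. Let $\mathcal C'$ be the cone over $\{1\}\times[\frac12,c+1]^r$. The degree of $\theta$ lies in the interior of $\mathcal C'$, so $\mathcal S[\theta^{-1}]=\mathcal S_{\mathcal C'}[\theta^{-1}]$. By Lemma~\ref{lem:fg}, this ring is finitely generated, and therefore so is $R$. Since $G[\theta^{-1}]\neq0$, the ideal $(t_1,\dots,t_r,\mm_z)$ of $R$ is proper.

Extend $\ord_{E_i}$ to a valuation $w_i$ of $\cc(X)(t_1,\dots,t_r)$ by
\[
w_i\Big(\sum_a\varphi_a\chi^a\Big):=\min_a\big(\ord_{E_i}(\varphi_a)-a_i\big).
\]
Then $R$ is the subring of $\OO(U)[t_1^{\pm1},\dots,t_r^{\pm1}]$ on which every $w_i$ is non-negative, so it is normal. Moreover, $t_iR=\{F\in R\mid w_i(F)>0\}$. Hence $D_i$ is a prime divisor and $\ord_{D_i}=w_i$. The complement of $\bigcup_i D_i$ in $\XX$ is $U\times\mathbb G_m^r$.

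\medskip\noindent
\emph{Step 3.} We show that the $t_i$ are regular parameters along a component of $\bigcap_i D_i$.

\smallskip\noindent
Let $\Omega$ be a rational $q$-canonical form on $X$ with divisor $-qB$. The form
\[
\tilde\Omega:=\Omega\otimes\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\Big)^{\otimes q}
\]
has divisor equal to $-q$ times the boundary of \eqref{eq:product}. By Lemma~\ref{lem:gauss}, each $w_i$ is an lc place of that pair. So the divisor of $\tilde\Omega$ on $\XX$ is $-q(\BB+\sum_i D_i)$, where $\BB\geq0$ is the closure of $B|_U\times\mathbb G_m^r$.

A valuation with a center on $\XX$ is non-negative on $\OO(Z)[t_1,\dots,t_r]$. Since $f$ is proper, it has a center on $X\times\af^r$. Its log discrepancies with respect to $(\XX,\BB+\sum_i D_i)$ and \eqref{eq:product} agree, as both are computed from $\tilde\Omega$. Thus $(\XX,\BB+\sum_i D_i)$ is lc.

By Step 2, the set $\bigcap_i D_i$ has an irreducible component containing a point over $z$. Let $\pp$ be its prime ideal. It is homogeneous because the torus is connected, and it has height at most $r$ by Krull's theorem. By Lemma~\ref{lem:regular}, the height is $r$, the $t_i$ generate $\pp R_\pp$, and $\pp\notin\Supp\BB$.

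\medskip\noindent
\emph{Step 4.} We shrink $U$ to obtain the remaining properties.

\smallskip\noindent
Let $\varphi\chi^a\in R\setminus\pp$ be homogeneous. Then $\ord_{E_i}(\varphi)=a_i$ for all $i$, and so
\[
R[(\varphi\chi^a)^{-1}]=R(U\cap\{\varphi\neq0\}).
\]
If $\varphi=s/\theta^j$, inverting this element amounts to replacing $\theta$ with $\theta s$. The new section still has positive order along every $E_i$. We may therefore invert any finite set of homogeneous elements outside $\pp$.

The ideal of $\Supp\BB$ and the annihilator of $\pp/(t_1,\dots,t_r)$ are homogeneous, and neither is contained in $\pp$. Inverting a homogeneous element of each gives (1), (2) and (3).

Finally, choose finitely many homogeneous generators of $R$ and invert those that are not in $\pp$. Then $R/\pp$ is generated by images of homogeneous units of $R$. So its degrees form a group $M$, and $R$ has a homogeneous unit of each degree in $M$. Choosing such units for a basis of $M$ gives (4).
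\end{proof}

\section{Toric charts}\label{sec:charts}

We keep the notation of Proposition~\ref{prop:rees}. Let $N$ be the dual lattice of $M$, and let $k$ be its rank. Restriction of linear forms gives a surjection $\rr^r\to N_\rr$. Let $n_i\in N$ be the image of $e_i$, and put
\[
\sigma:=\rr_{\geq0}n_1+\dots+\rr_{\geq0}n_r .
\]
We call $(N,\sigma)$ a \emph{toric chart} for $E_1,\dots,E_r$. Property (4) gives an isomorphism
\begin{equation}\label{eq:split}
R/\pp\simeq(R/\pp)_0[M].
\end{equation}
The left side has dimension $d$. Hence $k\leq d$, and $(R/\pp)_0$ has dimension $d-k$.

\subsection{Lattice points and valuations}

\begin{proposition}\label{prop:chart}
There is an injective map $\sigma\cap N\to\LL$, $n\mapsto v_n$, with the following properties.
\begin{enumerate}
\item $v_{n_i}=\ord_{E_i}$ for all $i$, and $v_n(u^b)=\langle n,b\rangle$ for all $b\in M$.
\item For every nonzero $\varphi\in\OO(U)$, there is a finite set $\Lambda_\varphi\subset M$ such that
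\[
v_n(\varphi)=\min_{b\in\Lambda_\varphi}\langle n,b\rangle\qquad\text{for all }n\in\sigma\cap N.
\]
This applies in particular to every nonzero rational function whose poles lie in $\Supp B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $c\in\qq^r_{\geq0}$, let $\tilde v_c$ be the monomial valuation of the regular local ring $R_\pp$ with $\tilde v_c(t_i)=c_i$. It is invariant under the torus.

Fix a nonzero $\varphi\in\OO(U)$, and choose $a$ such that $F:=\varphi\chi^a$ lies in $R$. The function $c\mapsto\tilde v_c(F)$ is the minimum of the forms $\langle c,b\rangle$, where $b$ runs over the finitely many vertices of the Newton polyhedron of $F$ in the parameters $t_i$; see \cite[Section 3]{JM12}.

Given a vertex $b$, choose $c$ with positive entries for which $b$ is the only minimizer. The graded ring of $\tilde v_c$ on $R_\pp$ is $\cc(V)[t_1,\dots,t_r]$, and the initial form of $F$ is $\gamma t^b$ for some $\gamma\in\cc(V)^*$. Now $F$ is semi-invariant of weight $a$, and $t^b$ is semi-invariant of weight $-b$. So $\gamma$ is a semi-invariant rational function on $V$ of weight $a+b$. It follows that $a+b\in M$.

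Since $\varphi=Ft^a$, we obtain
\[
\tilde v_c(\varphi)=\min_b\langle c,a+b\rangle,\qquad\text{with every }a+b\in M.
\]
Therefore the restriction of $\tilde v_c$ to $\cc(X)$ depends only on the image $n$ of $c$ in $N_\rr$. We call it $v_n$. Every $n\in\sigma\cap N$ is the image of some $c\in\qq^r_{\geq0}$, and for such $n$ the formula shows that $v_n$ takes integer values. This proves (2).

The element $u^b\chi^b$ is a unit, so $v_n(u^b)=\tilde v_c(t^b)=\langle n,b\rangle$. In particular $n\mapsto v_n$ is injective. Since $\tilde v_{e_i}=\ord_{D_i}$, we have $v_{n_i}=\ord_{E_i}$. This proves (1).

It remains to check that $v_n\in\LL$ when $n\neq0$. The valuation $\tilde v_c$ is divisorial and has log discrepancy zero with respect to $(\XX,\sum_i D_i)$. By Lemma~\ref{lem:gauss} and Proposition~\ref{prop:rees}(2), the valuation $v_n$ is a multiple of an lc place of $(X,B)$. It is an integer multiple because it takes integer values. The center of $\tilde v_c$ contains $V$. Hence the center of $v_n$ on $Z$ contains $z$, and its center on $X$ meets $f^{-1}(z)$.
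\end{proof}

\begin{remark}\label{rem:convex}
The value group of $v_n$ is $\langle n,M\rangle$, so the primitive vectors are exactly those corresponding to prime divisors. If $(X,\Delta)$ is klt and $K_X+\Delta\sim_\qq0$, then \eqref{eq:phi0} and Proposition~\ref{prop:chart}(2) show that
\[
A(n):=A_{X,\Delta}(v_n)
\]
extends to a convex piecewise linear function on $\sigma$. If moreover $\Delta\leq B$, then $\varphi_0^{-1}$ is also regular on $U$, so $A$ is linear.
\end{remark}

\subsection{The birational model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We are in the local case. If $X$ is of klt type, then it is of Fano type over itself, and (I) holds. Otherwise we enlarge the set of places so that (II) holds.

\medskip\noindent
\emph{Step 1.} We construct $Y$ and $W$.

\smallskip\noindent
Since $L=0$, the section $\theta$ is a regular function, and $I_a:=I_{m,a}$ is an ideal of $\OO(X)$ independent of $m$. By Lemma~\ref{lem:fg},
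\[
Y:=\Proj\bigoplus_{j\geq0}I_{jp}
\]
is projective and birational over $X$. For $0\neq s\in I_{jp}$ with $j>0$, the coordinate ring of the corresponding affine open subset of $Y$ is
\[
\{\varphi\in\OO(X)[s^{-1}]\ \mid\ \ord_{E_i}(\varphi)\geq0\text{ whenever }\ord_{E_i}(s)=jp_i\}.
\]
This ring is cut out by valuation rings of prime divisors of $X$ and of some of the $E_i$, and every nonzero function is a unit in all but finitely many of them. So it is normal, and its localizations at height one primes are among these valuation rings. Thus $Y$ is normal and $\pi\colon Y\to X$ extracts only some of the $E_i$. This proves (3).

Taking $s=\theta$ gives the open subset $Y^\circ=\Spec R_0$. Let $W$ be the closure in $Y$ of $W^\circ:=\Spec(R/\pp)_0\subset Y^\circ$. It has dimension $d-k$, and $x\in\pi(W)$ by Proposition~\ref{prop:rees}(3). For $n\in\sigma\cap N$, the valuation $v_n$ is non-negative on $R_0$, and it is positive only on elements of $\pp$. So its center on $Y$ contains $W$. This holds in particular for every $E_i$.

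\medskip\noindent
\emph{Step 2.} We show that $Y$ is formally toric at a smooth closed point $y$ of $W^\circ$.

\smallskip\noindent
The element $\theta\chi^p$ is a unit of $R$, so $p\in M$. As $\langle n_i,p\rangle=p_i>0$ for all $i$, the cone $\sigma$ is strictly convex. Put
\[
\bar R:=R/(u^b\chi^b-1\mid b\in M).
\]
This ring is graded by $\zz^r/M$, and its part of degree zero is $R_0$. In other words, the diagonalizable group $H$ with character group $\zz^r/M$ acts on $\Spec\bar R$ with quotient $Y^\circ$. By \eqref{eq:split},
\[
\bar R/(t_1,\dots,t_r)=\OO(W^\circ).
\]
Hence we may view $y$ as an $H$-fixed point of $\Spec\bar R$.

Choose $h_1,\dots,h_{d-k}\in R_0$ restricting to local coordinates of $W^\circ$ at $y$. The $r+d-k$ functions $t_i,h_j$ generate the maximal ideal of $\bar R$ at $y$. On the other hand, $\Spec\bar R$ is cut out by $k$ equations in the $(d+r)$-dimensional variety $\XX$, so its dimension at $y$ is at least $r+d-k$. Therefore the $H$-equivariant morphism
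\[
(t,h)\colon\Spec\bar R\longrightarrow\af^r\times\af^{d-k}
\]
is \'etale at the fixed point $y$. By Luna's fundamental lemma \cite{Lun73}, the induced morphism of quotients is \'etale at $y$.

The invariant monomials in the $t_i$ are the $t^b$ with $b\in M\cap\zz^r_{\geq0}=\sigma^\vee\cap M$. In $\bar R$ we have $t^b=u^b$. We conclude that
\begin{equation}\label{eq:etale}
(u,h)\colon Y^\circ\longrightarrow U_\sigma\times\af^{d-k}
\end{equation}
is \'etale at $y$, and it sends $y$ to the origin.

\medskip\noindent
\emph{Step 3.} We identify the boundary and the valuations.

\smallskip\noindent
The functions $u^p$ and $\theta$ differ by a unit of $R_0$. So the preimage of the open torus of $U_\sigma$ is $\Spec R_0[\theta^{-1}]=U$. The boundary $B_Y$ does not meet $U$. The prime divisors of $Y^\circ$ outside $U$ are among the $E_i$, and so they have coefficient one in $B_Y$. Thus, near $y$, the divisor $B_Y$ is the pull-back of the toric boundary under \eqref{eq:etale}. This proves (1).

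Each $v_n$ with $n\neq0$ is a multiple of an lc place of $(Y,B_Y)$ whose center contains $y$, so it is a toric valuation at $y$. As $v_n(u^b)=\langle n,b\rangle$, it is the toric valuation attached to $n$. This proves (2).
\end{proof}

\subsection{Charts and normalized volumes}

\begin{lemma}\label{lem:volume}
In the local case, let $(X,\Delta)$ be klt, let $(N,\sigma)$ be a toric chart of rank $k$, and let $w$ be an interior point of $\sigma$. Then
\[
\nvol(x,X,\Delta)\leq\frac{d^d}{k^k}\,A(w)^k\,k!\,\Vol\{b\in\sigma^\vee\mid\langle w,b\rangle\leq1\}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the polytope in the statement. Let $y$ be a smooth closed point of $W^\circ$, and let $x':=\pi(y)$. By \eqref{eq:etale},
\[
\widehat\OO_{Y,y}\simeq\cc[[\sigma^\vee\cap M]][[h_1,\dots,h_{d-k}]].
\]
Let $\tilde w$ be the monomial valuation which gives $u^b$ the weight $\langle w,b\rangle$ and gives each $h_j$ the weight $s:=A(w)/k$. It is centered at $y$, and hence at $x'$.

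We have $A_{X,B}(\tilde w)=(d-k)s$. The product of $\varphi_0$ with a power of $u^p$ is regular at $y$, and the weights of the $h_j$ are positive. So $\tilde w(\varphi_0)$ is at least the value of the toric valuation $w$ on $\varphi_0$. By \eqref{eq:phi0},
\[
A_{X,\Delta}(\tilde w)\leq(d-k)s+A(w)=ds.
\]
The quotient $\OO_{X,x'}/\{\tilde w\geq\lambda\}$ embeds in $\widehat\OO_{Y,y}/\{\tilde w\geq\lambda\}$. Counting monomials gives
\[
\vol(\tilde w)\leq k!\,\Vol(Q)\,s^{-(d-k)}.
\]
Hence $\nvol(x',X,\Delta)\leq d^ds^k\,k!\Vol(Q)$. Such points $x'$ are dense in $\pi(W)$, which contains $x$. The lemma follows by lower semicontinuity.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Log Calabi--Yau pairs}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We may assume that $\LL$ contains a nontrivial valuation.

\medskip\noindent
\emph{Step 1.} We show that a fixed finite set of places has finitely many possible configurations in a chart.

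\smallskip\noindent
For each integer $T\gg0$, choose a toric chart $(N_T,\sigma_T)$ whose image in $\LL$ contains the finite set $\LL_T$. By Proposition~\ref{prop:chart}, for $s\leq T$ we can identify
\[
\LL_s=\{n\in\sigma_T\cap N_T\mid A(n)\leq s\}.
\]
Let $N_{T,s}$ be the saturation in $N_T$ of the subgroup generated by $\LL_s$.

Assume $T\geq ds$, and take a linearly independent subset of $\LL_s$. It has at most $d$ elements. Since $A$ is convex and homogeneous, the parallelepiped that it spans lies in $\{A\leq ds\}$. So the subgroup that it generates has index at most $|\LL_{ds}|$ in its saturation. Thus all maximal minors of the configuration $\LL_s\to N_{T,s}$ are bounded independently of $T$. By Cramer's rule, for fixed $s$ there are only finitely many such labelled configurations up to isomorphism.

\medskip\noindent
\emph{Step 2.} We pass to the limit.

\smallskip\noindent
By a diagonal argument, there is a sequence of values of $T$ along which, for each integer $s$, the configuration $\LL_s\to N_{T,s}$ is eventually constant. The limit lattices have rank at most $d$, and they form a chain of saturated inclusions. So the chain stabilizes to a lattice $N$, and we obtain an injection $\LL\to N$. Every finite subset of $\LL$ has the same configuration in $N$ as in $N_T$, for all large $T$ in our sequence.

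Let $\sigma$ be the convex cone generated by $\LL$ in $N_\rr$. A point $n\in\sigma\cap N$ is a non-negative combination of finitely many elements of $\LL$. Hence it lies in $\sigma_T\cap N_T$ for all large $T$ in the sequence. By convexity, $A(n)$ is bounded there by some $s$ independent of $T$. So $n\in\LL_s$. This shows that $\sigma\cap N=\LL$.

Properties (1) and (2) involve at most three elements at a time, and they hold in every chart by Proposition~\ref{prop:chart}(2). So they hold in $N$.

\medskip\noindent
\emph{Step 3.} We compute the rank.

\smallskip\noindent
Let $K\subset N_\rr$ be the convex hull of $0$ and the points $n/A(n)$, for $0\neq n\in\sigma\cap N$. It has non-empty interior. By convexity of $A$, we have $TK\cap N=\LL_T$. If $K$ were unbounded, it would contain a neighborhood of fixed radius of a half-line, and some dilate of $K$ would contain infinitely many lattice points. So $K$ is bounded, and $|\LL_T|$ is asymptotic to $\Vol(K)\,T^{\operatorname{rank}N}$. Comparing with Lemma~\ref{lem:count} proves (3). It also shows that
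\begin{equation}\label{eq:volK}
\Vol(K)=\lim_{T\to\infty}|\LL_T|/T^{\operatorname{rank}N}.
\end{equation}
\end{proof}

\begin{corollary}\label{cor:skeleton}
Let $f\colon X\to Z$ be a contraction to a smooth curve, and let $\varpi$ be a local parameter at $z\in Z$. Let $F$ be the reduced fiber over $z$. Assume that $(X,F)$ is dlt and $K_X+F\sim_{\qq,Z}0$. Let $\mathrm{Sk}$ be the dual complex of $F$, viewed as a set of valuations normalized by $v(\varpi)=1$.

Then there are a lattice $N$, an integral linear form $\lambda$ on $N$, and a bounded convex set $P\subset\{\lambda=1\}$ of dimension $\dim\mathrm{Sk}$, together with a bijection between the rational points of $P$ and those of $\mathrm{Sk}$. For every $m\geq1$, the points of $P\cap\frac1mN$ correspond to the valuations with values in $\frac1m\zz$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cone} with $B=F$ and $\Delta=F-\epsilon f^*z$, where $0<\epsilon\ll1$. The poles of both $\varpi$ and $\varpi^{-1}$ lie in $F$. So $n\mapsto v_n(\varpi)$ is additive, and it extends to an integral linear form $\lambda$. We have $A=\epsilon\lambda$, so $P:=\sigma\cap\{\lambda=1\}$ is bounded by Step 3 above. Send $n/m\in P$ to $v_n/m$.
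\end{proof}

When the generic fiber is a smooth Calabi--Yau variety, $\mathrm{Sk}$ is its essential skeleton \cite{NX16}.

\subsection{Small log discrepancies}

The following consequence of Birkar's theorem is well known. We include the proof because the coefficients of $\Delta$ are unrestricted.

\begin{lemma}\label{lem:complement}
For every $d$ there is $\delta=\delta(d)\in(0,\frac12]$ with the following property. Let $X$ be a $d$-dimensional variety of Fano type over $Z$, let $(X,\Delta)$ be klt with $K_X+\Delta\sim_{\qq,Z}0$, and let $z\in Z$. Then, over a neighborhood of $z$, there is an lc pair $(X,B)$ with $K_X+B\sim_\qq0$ such that every prime divisor $E$ over $X$ with $A_{X,\Delta}(E)<\delta$ is an lc place of $(X,B)$.
\end{lemma}

\begin{proof}
Let $\ell$ be given by \S\ref{subsec:lit}(b) for $\Gamma=\{0,1\}$, and set $\delta:=1/(\ell+1)$. There are finitely many divisors $E_i$ with $A_{X,\Delta}(E_i)<\delta$. Let $(X_1,\Delta_1)$ be a $\qq$-factorial crepant model extracting exactly the exceptional ones. It is of Fano type over $Z$. Put
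\[
\Theta_1:=(1-\delta)\sum_i E_i\leq\Delta_1 .
\]
Since $-(K_{X_1}+\Theta_1)\sim_{\qq,Z}\Delta_1-\Theta_1\geq0$, a minimal model program for this divisor over $Z$ ends with a model $X_2$ on which $-(K_{X_2}+\Theta_2)$ is nef. The pair $(X_2,\Theta_2)$ is klt, because $\Theta_2\leq\Delta_2$ and $(X_2,\Delta_2)$ is crepant to $(X,\Delta)$.

By \S\ref{subsec:lit}(b), there is an lc pair $(X_2,B_2)$ with $B_2\geq\Theta_2$ and $\ell(K_{X_2}+B_2)\sim0$. Its crepant pull-back $B_1$ to $X_1$ satisfies $B_1\geq\Theta_1$, because the program is negative for $-(K_{X_1}+\Theta_1)$. The coefficient of $E_i$ in $B_1$ lies in $\frac1\ell\zz$ and is greater than $1-\frac1\ell$. So it equals one. Let $B$ be the push-forward of $B_1$ to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
If $\mathcal T$ is empty, take $Y=X$ and let $y$ be a smooth point outside $\Supp\Delta$. Otherwise, apply Lemma~\ref{lem:complement} with $Z=X$. Then apply Theorem~\ref{thm:model} to $(X,B)$ and the finite set $\mathcal T$. Since $X$ is of klt type, $\pi$ extracts only elements of $\mathcal T$.

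By Remark~\ref{rem:convex}, the log discrepancy is convex on $\sigma$. Every element of $\mathcal T$ is a primitive vector of $\sigma$ with $A<\delta$. Conversely, such a vector defines a prime divisor with log discrepancy less than $\delta$ whose center contains $x$, by Proposition~\ref{prop:chart}. So it lies in $\mathcal T$.

Now assume that the coefficients of $\Delta$ lie in a finite set $\Gamma$. Apply \S\ref{subsec:lit}(b) directly to $(X,\Delta)$, and put $\delta:=1/\ell$. For the resulting $B\geq\Delta$ and $E\in\mathcal T$, the number $A_{X,B}(E)$ lies in $\frac1\ell\zz\cap[0,\frac1\ell)$, so it is zero. We may therefore use this $B$ above. Then $0\leq\Delta_Y\leq B_Y$, so $\Delta_Y$ is torus invariant at $y$, and $A$ is linear.
\end{proof}

\begin{remark}
Lemma~\ref{lem:complement} and Proposition~\ref{prop:chart} apply over any base. So the divisors of log discrepancy less than $\delta(d)$ over a $d$-dimensional klt Fano variety are also the primitive lattice points of a convex set. In this case the chart may contain lines.
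\end{remark}

\subsection{Normalized volumes}

\begin{proof}[Proof of Theorem~\ref{thm:santalo}]
(1) First consider any toric chart $(N,\sigma)$ of rank $k$ for $(X,B)$. The function $A$ is linear, and it is positive on $\sigma\setminus\{0\}$. Choose volume preserving coordinates on $N_\rr$ in which $A$ is the first coordinate, and use the dual coordinates on $M_\rr$. Let $\Pi\subset\rr^{k-1}$ be the slice $\sigma\cap\{A=1\}$, let $w'$ be its centroid, and put $w:=(1,w')$. The slice $\sigma^\vee\cap\{\langle w,\cdot\rangle=1\}$ projects isomorphically onto $\Pi^{w'}$. Hence
\[
\Vol(\sigma\cap\{A\leq1\})=\frac{\Vol(\Pi)}k,\qquad
\Vol(\sigma^\vee\cap\{\langle w,\cdot\rangle\leq1\})=\frac{\Vol(\Pi^{w'})}k .
\]
Lemma~\ref{lem:volume} and the Blaschke--Santal\'o inequality give
\begin{equation}\label{eq:chartbound}
\nvol(x,X,\Delta)\cdot k!\,\Vol(\sigma\cap\{A\leq1\})\leq\frac{d^d}{k^k}\big((k-1)!\,\omega_{k-1}\big)^2 .
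\end{equation}

Now consider the charts $(N_T,\sigma_T)$ and the convex set $K$ from the proof of Theorem~\ref{thm:cone}. Each chart has rank at most $k$, because its lattice points inject into $\LL$ and $|\LL_s|=O(s^k)$. For large $T$ in the chosen sequence, the rank is exactly $k$, and $N_T$ is identified with the limit lattice.

For fixed $s$, the convex hull $K_s$ of $0$ and the points $n/A(n)$, with $0\neq n\in\LL_s$, then lies in $\sigma_T\cap\{A\leq1\}$. The polytopes $K_s$ exhaust $K$. So \eqref{eq:chartbound} holds with $\Vol(K)$ in place of $\Vol(\sigma\cap\{A\leq1\})$. By \eqref{eq:volK} and Lemma~\ref{lem:count}, the number $k!\Vol(K)$ is the sum in the statement. This proves the inequality.

For optimality, let $\sigma$ be the cone over a lattice polytope $\Pi\subset\rr^{k-1}$ placed at height one. Take $X=U_\sigma\times\af^{d-k}$, $\Delta=0$ and $B=\partial U_\sigma\times\af^{d-k}$. The normalized volume at the origin is computed by a toric valuation. So the left side of the inequality equals
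\[
\frac{d^d}{k^k}\,\big((k-1)!\big)^2\,\Vol(\Pi)\min_{w'}\Vol(\Pi^{w'}).
\]
This tends to the right side when the rescaled polytopes $\Pi$ tend to a ball.

\smallskip
(2) Let $E_1,\dots,E_r$ be the divisors in question. We may assume $r\geq2$. By Lemma~\ref{lem:complement}, they are lc places of one pair $(X,B)$. Condition (I) holds, so there is a toric chart $(N,\sigma)$ for exactly these divisors. Its rank $k$ is at least two, since $\sigma$ is strictly convex and contains two distinct primitive vectors.

Let $P$ be the convex hull of $0,n_1,\dots,n_r$. It contains at least $r+1$ lattice points. A triangulation using all of them has at least $r+1-k$ maximal simplices, so
\[
k!\Vol(P)\geq r+1-k .
\]
Let $w$ be the centroid of $P$. By convexity, $A(w)\leq\tau$. Moreover, $\sigma^\vee\cap\{\langle w,\cdot\rangle\leq1\}$ is contained in $P^w$. By Lemma~\ref{lem:volume} and the Blaschke--Santal\'o inequality,
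\[
\nvol(x,X,\Delta)\leq\frac{d^d}{k^k}\,\tau^k\,\frac{k!\,\omega_k^2}{\Vol(P)}
\leq\frac{d^d}{k^k}\,(k!\,\omega_k)^2\,\frac{\tau^k}{r+1-k}.
\]
Since $\tau<1$ and $2\leq k\leq d$, the claim holds with $C_d:=\max_{1\leq k\leq d}d^dk^{-k}(k!\,\omega_k)^2$.
\end{proof}

\begin{remark}
The bound in (2) has the right order. Take the surface singularity $\{xy=z^j\}$, and give its two toric boundary curves the coefficient $1-\tau$. The normalized volume is $4\tau^2/j$, and there are $j+1$ divisors with log discrepancy $\tau$. Products with affine spaces give examples in every dimension $d\geq2$.
\end{remark}

\end{document}
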